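\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\bxi}{\overline\xi}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Eigenvalue fluctuations: A short proof]{Eigenvalue fluctuations for lattice Anderson Hamiltonians: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

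\begin{abstract}
Biskup, Fukushima and K\"onig showed that the low-lying Dirichlet eigenvalues of a lattice Schr\"odinger operator with an independent, possibly unbounded, random potential converge in the continuum limit, and that those with a simple limit have jointly Gaussian fluctuations. We give a short proof of both results, in all dimensions and under the same moment conditions. The sum of the lowest $k$ eigenvalues is concave in the potential, so the one-sided Efron--Stein inequality reduces the central limit theorem to convergence of eigenfunctions, with no rate required. The proof needs no regularity of the boundary.
\end{abstract}

\maketitle

\section{Introduction and results}

The subject of this note is the central limit theorem for eigenvalues of Anderson Hamiltonians in the homogenization regime. It is due to Biskup, Fukushima and K\"onig, who treated bounded potentials in~\cite{BFK16} and unbounded ones in~\cite{BFK18}. Our aim is to derive the two theorems of~\cite{BFK18} from a few textbook facts, without using any result of those papers.

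Fix a non-empty bounded open set $D\subset\R^d$ and, for $\ep\in(0,1)$, put
\begin{equation}\label{Deps}
D_\ep:=\{x\in\Z^d\colon \dist_\infty(\ep x,D^{\mathrm c})>\ep\}.
\end{equation}
Functions on $D_\ep$ are set to zero at all other sites. A potential $\xi\colon D_\ep\to\R$ determines the symmetric matrix
\[
H_{D_\ep,\xi}:=-\Delta_\ep+\xi,\qquad\text{where}\quad
(\Delta_\ep f)(x):=\ep^{-2}\sum_{x'\colon|x'-x|=1}\bigl[f(x')-f(x)\bigr],\quad x\in D_\ep,
\]
with eigenvalues $\lambda^{(1)}_{D_\ep,\xi}\le\lambda^{(2)}_{D_\ep,\xi}\le\cdots$. The potential $\xi=\xi^{(\ep)}$ is random, and the hypotheses on its law are those of~\cite{BFK18}.

\begin{assumption}\label{ass1}
The variables $\xi^{(\ep)}(x)$, $x\in D_\ep$, are independent for every $\ep$, and
\begin{equation}\label{moment}
\sup_{\ep\in(0,1)}\,\max_{x\in D_\ep}\,\E|\xi^{(\ep)}(x)|^K<\infty
\end{equation}
for some $K>1\vee d/2$. Their means are $\E\xi^{(\ep)}(x)=U(\ep x)$ with $U\colon D\to\R$ bounded and continuous.
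\end{assumption}

\begin{assumption}\label{ass2}
The exponent in \eqref{moment} satisfies $K>2\vee d/2$, and $\Var\xi^{(\ep)}(x)=V(\ep x)$ with $V\colon D\to[0,\infty)$ bounded and continuous.
\end{assumption}

The limiting operator is $H_{D,U}:=-\Delta+U$ with form domain $H^1_0(D)$. It has compact resolvent. We list its eigenvalues with multiplicity as $\lambda^{(1)}_D\le\lambda^{(2)}_D\le\cdots$ and fix corresponding real orthonormal eigenfunctions $\varphi^{(1)}_D,\varphi^{(2)}_D,\dots$.

\begin{theorem}\label{thm1}
If Assumption~\ref{ass1} holds, then $\lambda^{(k)}_{D_\ep,\xi}\to\lambda^{(k)}_D$ in probability as $\ep\downarrow0$, for every $k\in\N$.
\end{theorem}

The centering in the second theorem involves a truncated potential. Fix $\kappa\in(d/K,\,2\wedge d)$ and let
\begin{equation}\label{trunc}
\bxi(x):=\xi(x)1_{\{|\xi(x)|\le\ep^{-\kappa}\}}.
\end{equation}

\begin{theorem}\label{thm2}
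Let Assumptions~\ref{ass1} and~\ref{ass2} hold, and let $k_1,\dots,k_n$ be distinct indices of simple eigenvalues of $H_{D,U}$. Then, as $\ep\downarrow0$, the vector
\[
\ep^{-d/2}\Bigl(\lambda^{(k_i)}_{D_\ep,\xi}-\E\lambda^{(k_i)}_{D_\ep,\bxi}\Bigr)_{i=1}^n
\]
converges in law to the centered Gaussian vector with covariances
\begin{equation}\label{cov}
\sigma^2_{ij}:=\int_D\varphi_D^{(k_i)}(y)^2\,\varphi_D^{(k_j)}(y)^2\,V(y)\dd y.
\end{equation}
\end{theorem}

\begin{remark}
In~\cite{BFK18} the boundary of $D$ is of class $C^{1,\alpha}$ and $\kappa$ lies in $(d/K,\,2\wedge d/2)$, so the statements above contain the ones given there. The appendix of that paper explains why the moment condition in Theorem~\ref{thm1} is nearly optimal and why the centering has to be truncated.
\end{remark}

The proof in~\cite{BFK18} goes through a martingale central limit theorem. This requires following an eigenfunction while one value of the potential varies, outside an event of very small probability. The tools used for that include multiscale concentration estimates, Moser iteration, block averaging, Hadamard's second variation formula, Talagrand's inequality and Khas'minskii's lemma. Two observations let us dispense with all of them.
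\begin{enumerate}
\item The sum of the lowest $k$ eigenvalues lies below its tangent planes, and the Efron--Stein inequality needs only a one-sided bound on increments. So the variance of this sum, less a linear term, is controlled by the eigenfunctions at the \emph{unperturbed} potential.
\item The eigenfunctions of \emph{every} potential are bounded by a power of its $L^r$-norm, for $r>1\vee d/2$. This yields uniform integrability, so their convergence in probability suffices, and that follows by compactness.
\end{enumerate}

Several ingredients come from earlier work. The truncation, the use of eigenvalue sums and the interpolation of lattice functions are taken from~\cite{BFK16,BFK18}, and the linear approximation that we prove is discussed in \cite[Section~1.2]{BFK16}. Pairing the one-sided Efron--Stein inequality with a variational formula is a familiar way to bound the variance of an extreme eigenvalue; see \cite[Chapter~3]{BLM}. The idea of first subtracting the linear term given by the limiting optimizer, and so obtaining a central limit theorem, was used by del Barrio and Loubes~\cite{dBL} for optimal transport costs. That is the closest precedent for Section~\ref{sec3}. Li, Garc\'ia Trillos, Li and Suchan~\cite{LGLS} linearize eigenvalues of graph Laplacians with the Efron--Stein inequality, by way of leave-one-out perturbation estimates. Lemma~\ref{sup} is a lattice version of a standard semigroup estimate (cf.~Simon~\cite{Simon}). For fluctuations in related continuum models, see Bal~\cite{Bal} (random potentials in $d\le3$), Duerinckx~\cite{Due} (divergence-form operators) and Biskup and Fukushima~\cite{BF26} (the crushed ice problem).

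\subsection*{Notations}
We identify $f\colon D_\ep\to\R$ with the step function on $\R^d$ that equals $f(x)$ on the cube $B_\ep(x):=\ep x+[-\ep/2,\ep/2)^d$, for $x\in D_\ep$, and vanishes elsewhere. These cubes are disjoint and lie in~$D$, so $\ep^d|D_\ep|\le|D|$. All norms $\|\cdot\|_p$ and inner products $\langle\cdot,\cdot\rangle$ refer to Lebesgue measure. Thus $\|f\|_p^p=\ep^d\sum_x|f(x)|^p$ and, with $e_1,\dots,e_d$ the coordinate vectors, summation by parts gives
\[
\EE_\ep(f):=\langle f,-\Delta_\ep f\rangle=\ep^{-2}\sum_{i=1}^d\|f(\cdot+\ep e_i)-f\|_2^2.
\]
For a bounded function $h$ on $D$ and $x\in D_\ep$, we write $h_\ep(x):=h(\ep x)$ if $h$ is continuous, and $[h]_\ep(x):=\ep^{-d}\int_{B_\ep(x)}h$ if it is measurable. As $\ep\downarrow0$, both converge to $h$ boundedly and a.e.\ on~$D$.

The letter $\eta$ denotes a deterministic potential on $D_\ep$. We let $g^{(j)}_{D_\ep,\eta}$ be orthonormal eigenfunctions for the eigenvalues $\lambda^{(j)}_{D_\ep,\eta}$, chosen measurably in $\eta$. (For instance, project the coordinate vectors on each eigenspace and apply the Gram--Schmidt procedure.) Set
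\[
\Lambda_k^\ep(\eta):=\sum_{j=1}^k\lambda^{(j)}_{D_\ep,\eta},\qquad
\rho^\ep_{k,\eta}:=\sum_{j=1}^k\bigl(g^{(j)}_{D_\ep,\eta}\bigr)^2,\qquad
\rho_k:=\sum_{j=1}^k\bigl(\varphi^{(j)}_D\bigr)^2,
\]
and call $k$ a \emph{gap index} if $\lambda_D^{(k)}<\lambda_D^{(k+1)}$. Constants $c$ may change between occurrences. Neither they nor the meaning of ``$\ep$ small'' depend on $\eta$ or on the realization of $\xi$, and $c$ does not depend on~$\ep$.

\section{Convergence to the homogenized spectrum}\label{sec2}

In this section we show that eigenvalues and eigenfunctions are continuous under weak convergence of the potential in $L^r(D)$. Here $r$ is any finite exponent with $r>1\vee d/2$. Randomness enters only in the last subsection.

\subsection{A priori bounds}
We begin with an upper bound on the eigenvalues.

\begin{lemma}\label{upper}
Let $S$ be a $k$-dimensional subspace of $C_{\mathrm c}^\infty(D)$. Then, for $\ep$ small and all $\eta$,
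\begin{equation}\label{minmax}
\lambda^{(k)}_{D_\ep,\eta}\le\max_{\psi\in S,\ \|\psi\|_2=1}\bigl(\|\nabla\psi\|_2^2+\langle\eta,\psi^2\rangle\bigr)+o(1)\bigl(1+\|\eta\|_1\bigr),
\end{equation}
where $o(1)$ does not depend on $\eta$. In particular, $\lambda^{(k)}_{D_\ep,\eta}\le c(1+\|\eta\|_r)$.
\end{lemma}

\begin{proof}
By Taylor's formula, for $\psi\in C_{\mathrm c}^\infty(D)$,
\begin{equation}\label{taylor}
\|\psi_\ep-\psi\|_\infty+\|\Delta_\ep\psi_\ep-\Delta\psi\|_\infty\underset{\ep\downarrow0}\longrightarrow0,
\end{equation}
and this is uniform over the unit sphere of $S$. Hence $\{\psi_\ep\colon\psi\in S\}$ has dimension $k$ for small $\ep$. Using it as the trial space in the min-max principle gives \eqref{minmax}.
\end{proof}

The next bound is the only regularity estimate we need. Put $\theta:=1-\frac d{2r}\in(0,1)$.

\begin{lemma}\label{sup}
For each $k\in\N$, for $\ep$ small and all $\eta$,
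\begin{equation}\label{supbound}
\bigl\|g^{(k)}_{D_\ep,\eta}\bigr\|_\infty\le c\bigl(1+\|\eta\|_r\bigr)^{d/(4\theta)}.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $P_t:=\e^{t\Delta_\ep}$ is the transition matrix of the random walk that jumps to each neighbor at rate $\ep^{-2}$ and is killed on leaving $D_\ep$. Dropping the killing, and using Fourier inversion and $1-\cos u\ge2u^2/\pi^2$, we get
\[
0\le P_t(x,x')\le\biggl(\frac1{2\pi}\int_{-\pi}^\pi\e^{-2t\ep^{-2}(1-\cos u)}\dd u\biggr)^d\le\ep^dt^{-d/2}.
\]
The row sums of $P_t$ are at most one, so Jensen's inequality gives
\begin{equation}\label{heat}
\|P_tf\|_\infty\le t^{-d/(2p)}\|f\|_p,\qquad 1\le p<\infty.
\end{equation}
Abbreviate $g:=g^{(k)}_{D_\ep,\eta}$ and $\lambda:=\lambda^{(k)}_{D_\ep,\eta}$. Since $(\lambda+\Delta_\ep)g=\eta g$, integrating the derivative of $s\mapsto\e^{\lambda s}P_sg$ shows
\[
g=\e^{\lambda t}P_tg-\int_0^t\e^{\lambda s}P_s(\eta g)\dd s.
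\]
Apply \eqref{heat} with $p=2$ to the first term and with $p=r$ to the second. Whenever $\lambda t\le1$, this yields
\[
\|g\|_\infty\le\e\,t^{-d/4}+\e\,\theta^{-1}t^\theta\,\|\eta\|_r\,\|g\|_\infty.
\]
Now take $t:=a(1+\|\eta\|_r)^{-1/\theta}$. If the constant $a>0$ is small enough, then $\lambda t\le1$ by Lemma~\ref{upper}, and the last term is at most $\frac12\|g\|_\infty$. As $D_\ep$ is finite, $\|g\|_\infty<\infty$, and so $\|g\|_\infty\le2\e\,t^{-d/4}$.
\end{proof}

\subsection{Weakly convergent potentials}
Throughout this subsection, $\ep$ tends to zero along a sequence. We first record the lattice form of Rellich's theorem.

\begin{lemma}\label{compact}
If $f^\ep\colon D_\ep\to\R$ are such that $\|f^\ep\|_2$ and $\EE_\ep(f^\ep)$ are bounded, then a subsequence of $f^\ep$ converges in $L^2(D)$ to an element of $H^1_0(D)$.
\end{lemma}

\begin{proof}
For $f=f^\ep$, let $\tilde f(y):=\ep^{-d}\int_{B_\ep(0)}f(y+z)\dd z$. This function is Lipschitz and, by \eqref{Deps}, compactly supported in $D$. Its derivative $\partial_i\tilde f$ is an average of translates of $\ep^{-1}(f(\cdot+\ep e_i)-f)$. Also, $f$ being a step function, $\|f(\cdot+se_i)-f\|_2\le\|f(\cdot+\ep e_i)-f\|_2$ for $|s|\le\ep$. Therefore
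\[
\|\nabla\tilde f\|_2^2\le\EE_\ep(f)\qquad\text{and}\qquad\|\tilde f-f\|_2\le d\,\ep\,\EE_\ep(f)^{1/2}.
\]
So the functions $\tilde f^\ep$ are bounded in $H^1_0(D)$, and a subsequence converges weakly there. It converges strongly in $L^2(D)$ by Rellich's theorem, which holds for $H^1_0$ of any bounded open set. Along this subsequence, $f^\ep$ has the same limit.
\end{proof}

\begin{proposition}\label{weak}
Suppose that $\eta=\eta^{(\ep)}$ converges to $U$ weakly in $L^r(D)$. Then $\lambda^{(k)}_{D_\ep,\eta}\to\lambda^{(k)}_D$ for every $k\in\N$. If $k$ is a gap index, then $\rho_k$ is bounded and $\|\rho^\ep_{k,\eta}-\rho_k\|_p\to0$ for all $p\in[1,\infty)$.
\end{proposition}

\begin{proof}
Write $\lambda_j^\ep$ and $g_j^\ep$, $j\le k$, for the eigenvalues and eigenfunctions of $H_{D_\ep,\eta}$. Weak convergence implies that $\|\eta\|_r$ is bounded and that $\langle\eta,\psi^2\rangle\to\langle U,\psi^2\rangle$ uniformly over the unit sphere of any finite-dimensional $S\subset C_{\mathrm c}^\infty(D)$. Pass to the limit in \eqref{minmax} and take the infimum over $S$. Since $C_{\mathrm c}^\infty(D)$ is dense in $H^1_0(D)$, the min-max principle gives
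\begin{equation}\label{limsup}
\limsup_{\ep\downarrow0}\lambda_j^\ep\le\lambda_D^{(j)}.
\end{equation}

By Lemma~\ref{sup}, the $g_j^\ep$ are uniformly bounded. The relation
\[
0\le\EE_\ep(g_j^\ep)=\lambda_j^\ep-\bigl\langle\eta,(g_j^\ep)^2\bigr\rangle
\]
then shows that $\lambda_j^\ep$ and $\EE_\ep(g_j^\ep)$ are bounded too. By Lemma~\ref{compact}, every subsequence has a further one along which, for all $j\le k$, we have $\lambda_j^\ep\to\mu_j$ and $g_j^\ep\to u_j\in H^1_0(D)$ in $L^2(D)$. The $u_j$ are orthonormal and bounded, and the convergence holds in every $L^p(D)$ with $p<\infty$. For $\psi\in C_{\mathrm c}^\infty(D)$, the eigenvalue equation gives
\[
\langle g_j^\ep,-\Delta_\ep\psi_\ep\rangle+\langle\eta,g_j^\ep\psi_\ep\rangle=\lambda_j^\ep\langle g_j^\ep,\psi_\ep\rangle.
\]
Using \eqref{taylor} and the strong convergence $g_j^\ep\psi_\ep\to u_j\psi$ in $L^{r/(r-1)}(D)$, we obtain in the limit
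\[
\langle u_j,-\Delta\psi\rangle+\langle U,u_j\psi\rangle=\mu_j\langle u_j,\psi\rangle.
\]
Thus $u_1,\dots,u_k$ are orthonormal eigenfunctions of $H_{D,U}$ with eigenvalues $\mu_1\le\dots\le\mu_k$. This forces $\mu_j\ge\lambda_D^{(j)}$, and \eqref{limsup} gives equality. If $k$ is a gap index, then $u_1,\dots,u_k$ and $\varphi_D^{(1)},\dots,\varphi_D^{(k)}$ are orthonormal bases of the same space, whence $\sum_{j\le k}u_j^2=\rho_k$. The limits do not depend on the subsequence, so the claims follow.
\end{proof}

The proposition applies to $\eta=U_\ep$, and there are infinitely many gap indices. Hence every $\varphi_D^{(j)}$ is bounded, and the integrals \eqref{cov} are finite.

\subsection{Random potentials}
It remains to check that $\xi$ converges weakly. We prove Theorem~\ref{thm1} together with the following companion statement.

\begin{proposition}\label{density}
Let Assumption~\ref{ass1} hold and let $k$ be a gap index. Then $\|\rho^\ep_{k,\xi}-\rho_k\|_p\to0$ in probability for all $p\in[1,\infty)$.
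\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm1} and Proposition~\ref{density}]
Let $Y_x$, $x\in D_\ep$, be independent, with $\E|Y_x|^s$ bounded uniformly in $x$ and $\ep$ for some $s>1$. Splitting $Y_x$ according to whether $|Y_x|\le R$ gives
\[
\E\Bigl|\ep^d\sum_{x\in D_\ep}(Y_x-\E Y_x)\Bigr|\le c\bigl(R\,\ep^{d/2}+R^{1-s}\bigr),\qquad R>0,
\]
so the left-hand side tends to zero. Fix $r\in(1\vee d/2,K)$ and a countable set of bounded functions $h$ that is dense in $L^{r/(r-1)}(D)$. The choices $Y_x=|\xi(x)|^r$ and $Y_x=\xi(x)[h]_\ep(x)$ show that
\[
\|\xi\|_r^r-\E\|\xi\|_r^r\longrightarrow0\qquad\text{and}\qquad\langle\xi-U_\ep,h\rangle\longrightarrow0
\]
in probability. By a diagonal argument, every sequence $\ep\downarrow0$ has a subsequence along which all these limits hold almost surely. Since $\E\|\xi\|_r^r$ is bounded and $\langle U_\ep,h\rangle\to\langle U,h\rangle$, along this subsequence $\xi\to U$ weakly in $L^r(D)$ almost surely. Proposition~\ref{weak} then gives almost sure convergence of the eigenvalues and of $\rho^\ep_{k,\xi}$ along the subsequence. The original sequence was arbitrary, so both converge in probability.
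\end{proof}

\section{The Gaussian limit}\label{sec3}

From now on both assumptions are in force. We take $r:=d/\kappa$, so that $1\vee d/2<r<K$. The following lemma contains what we need to know about the truncation.

\begin{lemma}\label{truncation}
As $\ep\downarrow0$, we have $\PP(\bxi\ne\xi)\to0$ and $\max_x\E|\xi(x)-\bxi(x)|^2\to0$. Moreover,
\begin{equation}\label{expmoment}
\sup_{\ep\in(0,1)}\E\exp\bigl\{\|\bxi\|_r^r\bigr\}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{moment}, the first two quantities are at most $c\ep^{\kappa K-d}$ and $c\ep^{\kappa(K-2)}$, respectively. The choice of $r$ ensures $\ep^d|\bxi(x)|^r\le1$. As $\e^u\le1+2u$ on $[0,1]$, independence gives
\[
\E\exp\bigl\{\|\bxi\|_r^r\bigr\}\le\prod_{x\in D_\ep}\bigl(1+2\ep^d\,\E|\xi(x)|^r\bigr)\le\e^{c|D|}.\qedhere
\]
\end{proof}

We use two classical inequalities. Ky Fan's principle~\cite{Fan} states that $\Lambda_k^\ep(\eta)$ is the minimum of $\sum_{j\le k}\langle f_j,H_{D_\ep,\eta}f_j\rangle$ over orthonormal $f_1,\dots,f_k$. Inserting the eigenfunctions for $\eta$ into the problem for another potential $\eta'$, we get
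\begin{equation}\label{tangent}
\Lambda_k^\ep(\eta')-\Lambda_k^\ep(\eta)\le\langle\eta'-\eta,\rho^\ep_{k,\eta}\rangle.
\end{equation}
This holds for all $\eta$ and $\eta'$, whether or not any eigenvalues are degenerate.

The Efron--Stein inequality (\cite{ES}; in this form, \cite[Theorem~3.1]{BLM}) concerns a random vector $X$ with finitely many independent coordinates. If $X^x$ is obtained from $X$ by replacing coordinate $x$ with an independent copy, and $F(X)$ is square integrable, then
\begin{equation}\label{ES}
\Var F(X)\le\sum_x\E\Bigl[\bigl(F(X^x)-F(X)\bigr)_+^2\Bigr].
\end{equation}
Together they give the main step of the proof.

\begin{proposition}\label{linear}
If $k$ is a gap index, then
\[
\ep^{-d}\Var\bigl(\Lambda_k^\ep(\bxi)-\langle\bxi,\rho_k\rangle\bigr)\underset{\ep\downarrow0}\longrightarrow0.
\]
\end{proposition}

\begin{proof}
Set $F(\eta):=\Lambda_k^\ep(\eta)-\langle\eta,\rho_k\rangle$ and $w:=\rho^\ep_{k,\bxi}-\rho_k$. Let $\zeta$ be an independent copy of $\bxi$, and let $\bxi^{\,x}$ be $\bxi$ with its value at $x$ replaced by $\zeta(x)$. By \eqref{tangent},
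\[
F(\bxi^{\,x})-F(\bxi)\le\int_{B_\ep(x)}(\zeta-\bxi)\,w.
\]
Let $q:=2K/(K-2)$. We apply in turn \eqref{ES}, the Cauchy--Schwarz inequality on each cube, and H\"older's inequality for the product of $\PP$ and Lebesgue measure:
\begin{equation}\label{key}
\ep^{-d}\Var F(\bxi)\le\E\int_D(\zeta-\bxi)^2w^2\le\bigl(\E\|\zeta-\bxi\|_K^K\bigr)^{2/K}\bigl(\E\|w\|_q^q\bigr)^{2/q}.
\end{equation}
The first factor on the right is bounded by \eqref{moment}. As for the second, $\|w\|_q^q\to0$ in probability by Proposition~\ref{density} and $\PP(\bxi\ne\xi)\to0$. Lemma~\ref{sup} and the boundedness of $\rho_k$ give
\[
\|w\|_q^q\le c\bigl(1+\|\bxi\|_r\bigr)^{qd/(2\theta)},
\]
and the right-hand side is bounded in $L^2(\PP)$ by \eqref{expmoment}. So $\|w\|_q^q$ is uniformly integrable, and $\E\|w\|_q^q\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose $\lambda_D^{(k)}$ is simple. Then $k$ is a gap index, and so is $k-1$ unless $k=1$. Subtracting the expressions in Proposition~\ref{linear} for these two indices (with $\Lambda^\ep_0=0$ and $\rho_0=0$), we find
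\[
\Var\Bigl(\lambda^{(k)}_{D_\ep,\bxi}-\bigl\langle\bxi,(\varphi_D^{(k)})^2\bigr\rangle\Bigr)=o(\ep^d).
\]
For bounded $h$, independence and Lemma~\ref{truncation} give
\[
\Var\langle\xi-\bxi,h\rangle\le\ep^d\,|D|\,\|h\|_\infty^2\,\max_x\E|\xi(x)-\bxi(x)|^2=o(\ep^d).
\]
Since $\E\xi=U_\ep$, these two bounds imply
\begin{equation}\label{expansion}
\ep^{-d/2}\Bigl(\lambda^{(k)}_{D_\ep,\bxi}-\E\lambda^{(k)}_{D_\ep,\bxi}-\bigl\langle\xi-U_\ep,(\varphi_D^{(k)})^2\bigr\rangle\Bigr)\underset{\ep\downarrow0}\longrightarrow0\quad\text{in }L^2(\PP).
\end{equation}

Now fix $a_1,\dots,a_n\in\R$ and put $h:=\sum_ia_i(\varphi_D^{(k_i)})^2$, which is a bounded function. By \eqref{expansion} and $\PP(\bxi\ne\xi)\to0$, the sum $\ep^{-d/2}\sum_ia_i\bigl(\lambda^{(k_i)}_{D_\ep,\xi}-\E\lambda^{(k_i)}_{D_\ep,\bxi}\bigr)$ differs from
\[
\ep^{-d/2}\langle\xi-U_\ep,h\rangle=\sum_{x\in D_\ep}\ep^{d/2}\bigl(\xi(x)-U(\ep x)\bigr)[h]_\ep(x)
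\]
by a term that tends to zero in probability. The summands on the right are independent and centered. Their $K$-th absolute moments add up to $O(\ep^{d(K/2-1)})=o(1)$, and their variances add up to
\[
\bigl\langle V_\ep,[h]_\ep^2\bigr\rangle\underset{\ep\downarrow0}\longrightarrow\int_DVh^2=\sum_{i,j=1}^na_ia_j\sigma_{ij}^2
\]
by bounded convergence. Lyapunov's central limit theorem (or Chebyshev's inequality, if the limit is zero) shows that the sum converges in law to the centered normal with this variance. The Cram\'er--Wold device completes the proof.
\end{proof}

\begin{remark}
Simplicity served only to produce two gap indices. For any gap indices $k<l$, the same proof gives a central limit theorem for $\lambda^{(k+1)}_{D_\ep,\xi}+\dots+\lambda^{(l)}_{D_\ep,\xi}$, with limiting variance $\int_D(\rho_l-\rho_k)^2V$. This covers the sum of all eigenvalues that converge to a given degenerate eigenvalue of $H_{D,U}$.
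\end{remark}

\end{document}
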